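\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{myclaim}{Claim}
\newcommand{\net}{\mathrm{NET}}

\begin{document}

\title{The hardness of Eulerian routing on two faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Okamura and Seymour, the integer multiflow problem is polynomial for planar Eulerian instances whose terminals lie on one face. We prove that it is NP-complete when they lie on two faces. The reduction encodes systems of linear inequalities and preserves denominators, so the half-integral problem is also NP-complete, and fractional solutions may need exponentially large denominators. In Eulerian planar digraphs, we prove NP-completeness with a single face, three terminals and three demand arcs. Both numbers are smallest possible, and this settles a case left open by Naves and Seb\H{o}. Finally, we answer a question from Schrijver's book: when the supply and demand graphs together are planar and the demands lie in a fixed number of faces, the integer multiflow problem is polynomial, even with capacities written in binary.
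\end{abstract}

\section{Introduction}

In the integer multiflow problem, prescribed pairs of terminals of a graph $G$ must be joined by prescribed numbers of paths, within the capacities of the edges. The pairs form the demand graph $H$. The central positive result for planar graphs is due to Okamura and Seymour~\cite{OS}. If the instance is Eulerian, the graph is undirected, and all the terminals lie on one face, then the cut condition guarantees a solution, which can be found in polynomial time. It is natural to ask which of these three hypotheses an efficient algorithm really needs.

The parity hypothesis is needed. Schw\"arzler~\cite{Schwarzler} proved that the problem is NP-complete without it, and Naves~\cite{Naves} proved this for only two demand edges. We settle the question for the two other hypotheses.

For terminals on two faces, several Eulerian cases are known to be tractable. Okamura~\cite{Okamura} showed that the cut condition suffices when each demand has both ends on the same face, and Karzanov~\cite{Karzanov} gave a characterization for such demands on three faces. Schrijver~\cite{Klein} treated demands that all run from one face to the other, in opposite cyclic orders. Van Hoesel and Schrijver~\cite{vHS} solved the case of arbitrary demands on two faces, provided that the homotopy class of each path is given. On the negative side, a planar Eulerian instance may have a half-integral solution and no integral one~\cite{HST}, and Marx~\cite{Marx} proved NP-completeness for Eulerian grids, with terminals spread over the grid. To our knowledge, no hardness result was known for Eulerian instances with terminals on a bounded number of faces.

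We prove that two faces already give NP-completeness (Theorem~\ref{th:two}). In fact, instances on two faces can simulate systems of linear inequalities, with the same denominators in their solutions (Theorem~\ref{th:universal}). Hence no stronger divisibility hypothesis restores tractability, and the half-integrality of the one-face case has no analogue with any bounded denominator. The same instances show that adding one capacitated edge to the setting of Okamura and Seymour makes the problem NP-complete.

In Eulerian digraphs, two demand arcs are tractable by a theorem of Nash-Williams (see~\cite{book}), and three are NP-complete in nonplanar digraphs by a theorem of Vygen~\cite{Vygen}. The problem is polynomial when the total demand is fixed~\cite{IP,CKK}. The arc-disjoint paths problem is also polynomial for planar acyclic Eulerian instances with a fixed number of demand arcs~\cite{NavesDAG}. The planar Eulerian case with a fixed number of demand arcs and without acyclicity was left open in the tableau of Naves and Seb\H{o}~\cite{NS}. We prove that it is NP-complete, even when $H$ is a directed triangle drawn in the infinite face of $G$ (Theorem~\ref{th:directed}).

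Our last result is positive and needs no parity. For undirected instances with $G+H$ planar, the problem is NP-complete in general~\cite{MP}, and polynomial for a fixed number of demand edges by a theorem of Seb\H{o}~\cite{Sebo}. Schrijver~\cite{book} asks whether it is enough to fix the number of faces of $G$ that contain demand edges. We show that it is (Theorem~\ref{th:planar}).

\section{Definitions}

An \emph{instance} consists of a graph $G$ with \emph{capacities} $c:E(G)\to\mathbb{N}$ and a graph $H$ on the same vertices with \emph{requests} $r:E(H)\to\mathbb{N}$. The ends of the edges of $H$ are the \emph{terminals}. A \emph{multiflow} assigns to each demand edge $e$ a family of simple paths of $G$ joining its ends, with nonnegative weights of total $r(e)$, so that the total weight through each edge of $G$ is at most its capacity. A multiflow, or a vector, is \emph{$1/q$-integral} if its weights or entries are multiples of $1/q$.

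When $c$ and $r$ are written in unary, we may replace them by parallel edges. Deciding whether an integral multiflow exists is then the \emph{edge-disjoint paths problem}, which belongs to NP.

For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$. The \emph{slack} of $U$ is $c(\delta_G(U))-r(\delta_H(U))$. The \emph{cut condition} says that no slack is negative, and it is necessary for a multiflow to exist. A cut of slack zero is \emph{tight}. In a multiflow, the edges of a tight cut are saturated, each path of a demand separated by the cut crosses it once, and no other path crosses it.

An instance is \emph{Eulerian} if $c(\delta_G(v))+r(\delta_H(v))$ is even for every vertex $v$. In digraphs, a demand from $s$ to $t$ is an arc $ts$ of $H$, and an instance is Eulerian if $c+r$ has the same sum on the arcs entering and leaving each vertex.

\section{Outline of the proof}

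The graph is a ring made of two discs and two edges joining them, the \emph{bridges}. One face lies inside the ring and the other outside. The \emph{main demands} go from one disc to the other and saturate the bridges. The only decision to take is how each of them is split between the two bridges. Once this is decided, each disc is an instance with terminals on one face, so only its cuts matter.

The first idea is that these cuts can be given \emph{arbitrary} slacks. The cut capacities of a graph are submodular, which is a strong restriction. However, we can also put auxiliary demands in a disc, and the difference between supply and demand is unrestricted, apart from parity (Lemma~\ref{lem:disc}).

The second idea is to use partial sums of the decisions as variables. A cut through a disc has one end on each face, and its load is determined by two partial sums, one for each end. One disc thus imposes arbitrary bounds on sums $A_i+B_j$, and the other on sums $A'_i+B'_j$. Such inequalities with two terms would be harmless. But the discs share their demands, which gives the identities $A_i+B_i+A'_i+B'_i=0$. We use the discs to make copies of variables, and the identities to state inequalities with four terms.

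\section{Preliminaries}

\subsection{Routing on one face}

\begin{theorem}[Okamura and Seymour~\cite{OS}]\label{th:os}
Suppose that $G$ is planar and that all the terminals are on the boundary of its infinite face. If the instance is Eulerian and satisfies the cut condition, then it has an integral multiflow.
\end{theorem}

We also use a standard fact: when $G$ is connected, it is enough to check the cut condition on sets $U$ such that both $U$ and its complement induce connected subgraphs.

\subsection{Short systems}

A \emph{short system} is a system of linear inequalities on variables $z_1,\dots,z_n\in[-1,1]$, in which each inequality states that a sum of at most four \emph{literals} $\pm z_i$ is at least some integer of $[-4,4]$. A literal may be repeated. We need the following normal form.

\begin{lemma}\label{lem:normal}
From a short system one can compute in polynomial time a system
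\begin{equation}\label{eq:normal}
x_{\alpha(i)}-x_{\beta(i)}+x'_{\alpha'(i)}-x'_{\beta'(i)}\ \ge\ k_i\qquad(0\le i\le m),
\end{equation}
on two families of variables $x$ and $x'$, where $x_0$ and $x'_0$ denote the constant $0$ and the $k_i$ are integers of $[-4,4]$, such that:
\begin{itemize}
\item[$(i)$] for $i=0$ and $i=m$, the four indices and $k_i$ are zero;
\item[$(ii)$] every index of $x$ is a value of $\alpha$, and every index of $x'$ is a value of $\alpha'$;
\item[$(iii)$] all the entries of any solution lie in $[-1,1]$;
\item[$(iv)$] for every $q$, it has a $1/q$-integral solution if and only if the short system has one.
\end{itemize}
\end{lemma}

\begin{proof}
For each literal $\ell$, create variables $x_\ell$ and $x'_\ell$, and impose
\[
x_\ell-x'_\ell=0,\qquad x_\ell+x'_{-\ell}=0,\qquad x_\ell\ge-1,\qquad x'_\ell\ge-1 .
\]
Each equation is a pair of inequalities of the required form, with index $0$ for the missing terms. These constraints say exactly that $x_\ell=x'_\ell$ is the value of $\ell$ at some point of $[-1,1]^n$. Write $\ell_1+\ell_2+\ell_3+\ell_4\ge k$ as $x_{\ell_1}-x_{-\ell_2}+x'_{\ell_3}-x'_{-\ell_4}\ge k$, and similarly with fewer literals. Finally, put the inequality $0\ge0$ at both ends of the list.
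\end{proof}

\section{Implementing arbitrary cuts}

Let $W=\{v_1,\dots,v_n\}$ be cyclically ordered, with $n\ge3$. An \emph{interval} is a nonempty proper subset of consecutive elements. A \emph{profile} is a function $f$ from the intervals to the even integers, with $f(S)=f(W\setminus S)$. An \emph{extra request} $\rho$ gives a nonnegative rational request to each pair of elements of $W$. We write $\rho(S)$ for its total between $S$ and $W\setminus S$.

\begin{lemma}\label{lem:disc}
Given a profile $f$, one can build in polynomial time an Eulerian instance $D_f$, whose supply graph is drawn in a disc with $W$ in order on the boundary, and whose terminals are in $W$. Its capacities and requests are at most $2\max|f|$. For every extra request $\rho$:
\begin{itemize}
\item[$(i)$] if $D_f$ together with $\rho$ has a multiflow, then $\rho(S)\le f(S)$ for every interval $S$;
\item[$(ii)$] if $\rho(S)\le f(S)$ for every interval $S$, $q\rho$ is integral, and $q\rho(\{v\})$ is even for all $v\in W$, then $D_f$ together with $\rho$ has a $1/q$-integral multiflow.
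\end{itemize}
\end{lemma}

\begin{proof}
Indices are taken modulo $n$. Put $f(i,j)=f(\{v_{i+1},\dots,v_j\})$ for $i\ne j$, and $f(i,i)=0$. This function is symmetric. For $i\neq j$, define the integer
\begin{equation}\label{eq:w}
w(v_iv_j)=\tfrac12\bigl(f(i,j)+f(i-1,j-1)-f(i-1,j)-f(i,j-1)\bigr).
\end{equation}
This is the classical inversion formula for circular decomposable metrics (see~\cite{CF}), except that we allow negative values. For $a<b<a+n$, the following sum telescopes:
\begin{equation}\label{eq:telescope}
\sum_{i=a+1}^{b}\ \sum_{j=b+1}^{a+n}w(v_iv_j)=\tfrac12\bigl(f(b,a)-f(a,a)-f(b,b)+f(a,b)\bigr)=f(a,b).
\end{equation}

Place the elements of $W$ at the corners of a convex polygon. If $w(v_iv_j)>0$, draw the segment $v_iv_j$ with capacity $w(v_iv_j)$. Add the missing sides of the polygon with capacity zero, and put a vertex wherever segments cross. If $w(v_iv_j)<0$, create a demand $v_iv_j$ with request $-w(v_iv_j)$. This is $D_f$. The sum of the capacities at a crossing is even. At $v\in W$, the sum of the capacities and requests is congruent modulo $2$ to $f(\{v\})$, by~\eqref{eq:telescope}. So $D_f$ is Eulerian.

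Let $S$ be an interval. If $U\cap W=S$, then $\delta(U)$ contains an edge of every segment between $S$ and $W\setminus S$. Take a straight line that separates $S$ from $W\setminus S$ and avoids all vertices. It defines such a set $U$ whose cut contains exactly one edge of each of these segments, and no other supply edge. By~\eqref{eq:telescope}, the least slack of a set $U$ with $U\cap W=S$ is therefore $f(S)$. This proves $(i)$.

For $(ii)$, suppose that $U$ and its complement are both connected. By planarity, $U\cap W$ is empty, equal to $W$, or an interval. Hence $D_f$ together with $\rho$ satisfies the cut condition. After multiplication by $q$ this instance is Eulerian, and Theorem~\ref{th:os} applies.
\end{proof}

\section{Reduction}

Take a system~\eqref{eq:normal} and put $N=12m$. We use two cyclically ordered sets
\[
W=(L,a_1,\dots,a_m,R,b_m,\dots,b_1),\qquad W'=(L',a'_1,\dots,a'_m,R',b'_m,\dots,b'_1).
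\]
For $0\le i,j\le m$, let $S_{ij}=\{L,a_1,\dots,a_i,b_1,\dots,b_j\}$, and define $S'_{ij}$ likewise. Define two profiles by
\[
f(S_{ij})=N\ \text{ if }\alpha(i)=\beta(j),\qquad f'(S'_{ij})=N-2k_i\ \text{ if }\alpha'(i)=\beta'(j).
\]
The complements of these intervals get the same values, and all the other intervals get the value $2N$.

The instance $I$ consists of $D_f$, $D_{f'}$, two bridges $RL'$ and $R'L$ of capacity $N$, and the $3m$ main demands
\[
a_ta'_t,\qquad a_tb'_t,\qquad b_ta'_t\qquad(1\le t\le m),
\]
each with request $8$. It is Eulerian, and its capacities and requests are $O(m)$. The main requests add up to $2N$, so the two bridges form a tight cut.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.6cm,y=0.6cm]
\fill[black!12] (0,0) ellipse (3 and 1.5);
\fill[black!12] (9,0) ellipse (3 and 1.5);
\foreach \x in {-1.8,1.8,7.2,10.8} {\fill (\x,1.2) circle (2pt); \fill (\x,-1.2) circle (2pt);}
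\foreach \x in {-3,3,6,12} {\fill (\x,0) circle (2pt);}
\draw[very thick] (3,0)--(6,0);
\draw[very thick,rounded corners=8pt] (12,0)--(13,0)--(13,-3)--(-4,-3)--(-4,0)--(-3,0);
\node at (0,0) {$D_f$}; \node at (9,0) {$D_{f'}$};
\node[above left] at (-3,0) {$L$}; \node[above right] at (3,0) {$R$};
\node[above left] at (6,0) {$L'$}; \node[above right] at (12,0) {$R'$};
\node[above] at (-1.8,1.2) {$a_1$}; \node[above] at (1.8,1.2) {$a_m$};
\node[below] at (-1.8,-1.2) {$b_1$}; \node[below] at (1.8,-1.2) {$b_m$};
\node[above] at (7.2,1.2) {$a'_1$}; \node[above] at (10.8,1.2) {$a'_m$};
\node[below] at (7.2,-1.2) {$b'_1$}; \node[below] at (10.8,-1.2) {$b'_m$};
\node at (0,1.9) {$\cdots$}; \node at (9,1.9) {$\cdots$};
\node at (0,-1.9) {$\cdots$}; \node at (9,-1.9) {$\cdots$};
\end{tikzpicture}
\caption{\small\emph{The two discs and the two bridges.}}
\label{fig:ring}
\end{figure}

In the drawing of Figure~\ref{fig:ring}, the vertices $a_t$ and $a'_t$ are on the infinite face, the vertices $b_t$ and $b'_t$ are on a second face, and the ends of the bridges are on both. Formula~\eqref{eq:w} gives $w(b_ib_j)\in\{0,N\}$, since it only involves intervals contained in $\{b_1,\dots,b_m\}$. The same holds in the second disc. So every demand has at least one end on the infinite face.

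\subsection{Splittings}

A \emph{splitting} assigns a number $\xi(e)\in[-4,4]$ to each main demand $e$. Its meaning is that $4+\xi(e)$ units go through $RL'$ and $4-\xi(e)$ units go through $R'L$. For $0\le i\le m$, put
\begin{align*}
A_i&=\sum_{t\le i}\bigl(\xi(a_ta'_t)+\xi(a_tb'_t)\bigr), & B_i&=\sum_{t\le i}\xi(b_ta'_t),\\
A'_i&=-\sum_{t\le i}\bigl(\xi(a_ta'_t)+\xi(b_ta'_t)\bigr), & B'_i&=-\sum_{t\le i}\xi(a_tb'_t).
\end{align*}
All four vanish for $i=0$, and for every $i$,
\begin{equation}\label{eq:identity}
A_i+B_i+A'_i+B'_i=0 .
\end{equation}
The splitting is \emph{admissible} if $A_m+B_m=0$ and
\begin{align}
A_i+B_j&\le0 &&\text{whenever }\alpha(i)=\beta(j),\label{eq:first}\\
A'_i+B'_j&\le-k_i &&\text{whenever }\alpha'(i)=\beta'(j).\label{eq:second}
\end{align}

\begin{lemma}\label{lem:splitting}
The instance $I$ has a $1/q$-integral multiflow if and only if there is a $1/q$-integral admissible splitting.
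\end{lemma}

\begin{proof}
The equation $A_m+B_m=0$ says that the values of $\xi$ add up to zero, that is, each bridge receives $N$ units. Consider a splitting with this property. It defines an extra request $\rho$ on $W$, in which the end of each main demand $e$ sends $4+\xi(e)$ to $R$ and $4-\xi(e)$ to $L$. The demand $e$ contributes $4+\xi(e)$ to $\rho(S_{ij})$ if its end is in $S_{ij}$, and $4-\xi(e)$ otherwise. Hence
\[
\rho(S_{ij})=N+2(A_i+B_j).
\]
The splitting also defines an extra request $\rho'$ on $W'$, in which the end of $e$ sends $4-\xi(e)$ to $R'$ and $4+\xi(e)$ to $L'$. In the same way,
\[
\rho'(S'_{ij})=N+2(A'_i+B'_j).
\]
Both extra requests have total $2N$. So~\eqref{eq:first} is equivalent to $\rho\le f$ on all intervals, and~\eqref{eq:second} is equivalent to $\rho'\le f'$ on all intervals.

Suppose that $I$ has a $1/q$-integral multiflow. The bridges form a tight cut. Thus they are saturated, each path of a main demand uses exactly one of them, and the other paths stay in their discs. This gives a $1/q$-integral splitting with $A_m+B_m=0$, and multiflows for $D_f$ with $\rho$ and for $D_{f'}$ with $\rho'$. By Lemma~\ref{lem:disc}$(i)$, the splitting is admissible.

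Conversely, take a $1/q$-integral admissible splitting. The total extra request at a vertex of $W\cup W'$ is $8$, $16$ or $N$, so it is even. Lemma~\ref{lem:disc}$(ii)$ gives a $1/q$-integral multiflow in each disc. Joining the paths of each main demand across the bridges gives one for $I$.
\end{proof}

\subsection{Proof of the reduction}

\begin{theorem}\label{th:universal}
From a short system one can build in polynomial time a planar Eulerian instance, with polynomially bounded capacities and requests and with all terminals on two faces, that has the following property. For every integer $q\ge1$, the instance has a $1/q$-integral multiflow if and only if the system has a $1/q$-integral solution.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:splitting}, it remains to compare the solutions of~\eqref{eq:normal} with the admissible splittings.

Given a $1/q$-integral admissible splitting, define
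\[
x_\ell=\max\{A_i:\alpha(i)=\ell\},\qquad x'_\ell=\max\{A'_i+k_i:\alpha'(i)=\ell\}.
\]
The maxima are over nonempty sets, and they are multiples of $1/q$. By the definition and by~\eqref{eq:first} and~\eqref{eq:second}, we have for every $i$
\[
A_i\le x_{\alpha(i)},\qquad B_i\le-x_{\beta(i)},\qquad A'_i\le x'_{\alpha'(i)}-k_i,\qquad B'_i\le-x'_{\beta'(i)} .
\]
For $i=0$ these inequalities give $x_0=x'_0=0$, as required. For any $i$, adding them and using~\eqref{eq:identity} gives the $i$th inequality of~\eqref{eq:normal}.

Conversely, take a $1/q$-integral solution of~\eqref{eq:normal}. We choose the splitting so that
\[
A_i=x_{\alpha(i)},\qquad B_i=-x_{\beta(i)},\qquad B'_i=-x'_{\beta'(i)} .
\]
These target values vanish for $i=0$ and $i=m$, and they lie in $[-1,1]$. They are attained by
\[
\xi(b_ta'_t)=B_t-B_{t-1},\quad \xi(a_tb'_t)=B'_{t-1}-B'_t,\quad \xi(a_ta'_t)=(A_t-A_{t-1})+(B'_t-B'_{t-1}),
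\]
which are multiples of $1/q$ in $[-4,4]$. Then $A_m+B_m=0$, and~\eqref{eq:first} holds with equality. By~\eqref{eq:identity} and~\eqref{eq:normal},
\[
A'_i=-x_{\alpha(i)}+x_{\beta(i)}+x'_{\beta'(i)}\le x'_{\alpha'(i)}-k_i ,
\]
which gives~\eqref{eq:second}. So the splitting is admissible.
\end{proof}

\begin{theorem}\label{th:two}
The edge-disjoint paths problem is NP-complete for planar Eulerian instances with all terminals on two faces, even if every demand has an end on the infinite face. For every fixed $q$, it remains NP-complete when all capacities and requests are multiples of $q$.
\end{theorem}

\begin{proof}
We reduce from {\sc 3-Sat}. For each Boolean variable, take real variables $z_1,\dots,z_q\in[-1,1]$ with $z_1\ge0$ and $z_{j+1}=z_j+z_1$ for $j<q$. In a $1/q$-integral solution, $z_q=qz_1$ is $0$ or $1$, and both values are possible. Use $z_q$ as the truth value. A clause is then an inequality with at most three terms; for example, $X\vee Y\vee\neg Z$ becomes $X+Y-Z\ge0$. This short system has a $1/q$-integral solution if and only if the formula is satisfiable. Apply Theorem~\ref{th:universal}, and multiply all capacities and requests by $q$.
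\end{proof}

Taking $q=2$ shows that the existence of a half-integral multiflow is NP-complete on two faces. Here are two more consequences.

\begin{corollary}
For every $p$, there is a planar Eulerian instance with terminals on two faces, of size polynomial in $p$, that has a $1/q$-integral multiflow if and only if $2^p$ divides $q$.
\end{corollary}

\begin{proof}
Use the short system $z_0=1$, $z_{j-1}=z_j+z_j$ for $1\le j\le p$.
\end{proof}

\begin{corollary}
The integer multiflow problem is strongly NP-complete for Eulerian instances in which the deletion of one capacitated edge leaves a planar graph with all terminals on the infinite face. The same holds for Eulerian instances in the projective plane with all terminals on one face.
\end{corollary}

\begin{proof}
For the first statement, delete the bridge $R'L$. For the second, put it back along a twisted band. The graph is then drawn in a M\"obius strip, with all terminals on the boundary.
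\end{proof}

\section{Directed case}

In digraphs, one face and three terminals are enough.

\begin{theorem}\label{th:directed}
The following problem is NP-complete. Given an Eulerian planar digraph $G$, three vertices $s,u,v$ on its infinite face and an integer $k$, decide whether there are $3k$ arc-disjoint paths, $k$ from $s$ to $u$, $k$ from $u$ to $v$ and $k$ from $v$ to $s$.
\end{theorem}

Here $G+H$ is both planar and Eulerian. With two demand arcs, and hence with two terminals, the Eulerian problem is polynomial by the theorem of Nash-Williams. The case $k=1$ is polynomial by~\cite{IP}.

As in~\cite{Schwarzler,Naves}, we use a grid in which clauses and assignments are carried in perpendicular directions. As in~\cite{Vygen}, a third commodity takes up the arcs that the other two leave unused. The difficulty is to keep the graph planar and Eulerian at the same time. We do so by making each direction a network that sorts two kinds of paths, and by letting the two networks compete for some of their exchanges.

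We reduce from {\sc Satisfiability} with each literal occurring at most twice, which is NP-complete~\cite{Tovey}. Number the occurrences of literals from $0$ to $n-1$. A \emph{conflict} is a pair of occurrences of opposite literals. Each occurrence belongs to one clause and to at most two conflicts. The formula is satisfiable if and only if some set of occurrences meets every clause and contains no conflict. The clauses and the conflicts are called \emph{tests}, and $m$ is now their number.

Draw $4n$ horizontal \emph{wires}, directed to the right and numbered from the top, and $2m$ vertical wires, directed downwards and numbered from the left. Put a vertex at each crossing. In each direction, \emph{corridor} $j$ is the space between wires $j$ and $j+1$. Occurrence $i$ owns the horizontal wires $4i+1,\dots,4i+4$. Each test owns two consecutive vertical wires and the corridor between them, and all the clauses come before the conflicts.

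We insert two kinds of \emph{devices}. A \emph{switch} in a corridor makes its two wires pass through a common new vertex, where two paths may exchange wires. A \emph{roundabout} is placed in a square where a horizontal and a vertical corridor meet. It subdivides the four sides and joins the new vertices by a directed cycle, as in Figure~\ref{fig:round}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.9cm,>=latex,dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=above left:$g_1$] (g1) at (0,3) {};
\node[dot,label=above right:$g_2$] (g2) at (3,3) {};
\node[dot,label=below left:$g_3$] (g3) at (0,0) {};
\node[dot,label=below right:$g_4$] (g4) at (3,0) {};
\node[dot,label=above:$o_1$] (o1) at (1.5,3) {};
\node[dot,label=right:$o_2$] (o2) at (3,1.5) {};
\node[dot,label=below:$o_3$] (o3) at (1.5,0) {};
\node[dot,label=left:$o_4$] (o4) at (0,1.5) {};
\foreach \a/\b in {g1/o1,o1/g2,g3/o3,o3/g4,g1/o4,o4/g3,g2/o2,o2/g4,o1/o2,o2/o3,o4/o1} {\draw[->] (\a)--(\b);}
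\draw[->,very thick] (o3)--(o4);
\draw[->] (-1,3)--(g1); \draw[->] (0,4)--(g1); \draw[->] (3,4)--(g2); \draw[->] (-1,0)--(g3);
\draw[->] (g2)--(4,3); \draw[->] (g4)--(4,0); \draw[->] (g4)--(3,-1); \draw[->] (g3)--(0,-1);
\end{tikzpicture}
\caption{\small\emph{A roundabout. Both exchanges need the thick arc.}}
\label{fig:round}
\end{figure}

A path \emph{climbs} a device of a horizontal corridor if it enters by the lower wire and leaves by the upper wire. It \emph{backs through} a device of a vertical corridor if it enters by the right wire and leaves by the left wire.

\begin{myclaim}\label{cl:round}
In a roundabout, four arc-disjoint paths can all follow their wires, or exchange only the two horizontal wires, or exchange only the two vertical wires. A path that climbs a roundabout and a path that backs through it have an arc in common.
\end{myclaim}

\begin{proof}
The two exchanges are as follows, according to the wire by which each path enters.
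\[
\begin{array}{l|llll}
 & \text{upper} & \text{lower} & \text{left} & \text{right}\\\hline
\text{horizontal} & g_1o_1o_2g_4 & g_3o_3o_4o_1g_2 & g_1o_4g_3 & g_2o_2o_3g_4\\
\text{vertical} & g_1o_1g_2 & g_3o_3g_4 & g_1o_4o_1o_2g_4 & g_2o_2o_3o_4g_3
\end{array}
\]
Inside the roundabout, every path from $g_3$ to $g_2$ and every path from $g_2$ to $g_3$ uses $o_3o_4$.
\end{proof}

For each occurrence $i$, place the following devices, from left to right:
\begin{enumerate}
\item a roundabout in corridor $4i+2$, at the clause of $i$;
\item a switch in corridor $4i+1$ and a switch in corridor $4i+3$, after all the clauses;
\item a switch in corridor $4i+2$, before all the conflicts;
\item a roundabout in corridor $4i+1$ at the first conflict of $i$, and a roundabout in corridor $4i+3$ at its second conflict. For a missing conflict, use instead a switch placed after all the tests.
\end{enumerate}
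The devices are pairwise disjoint. Let $\lambda_1$ be a vertical line between the devices of steps 2 and 3.

For a binary word $\omega$, let $|\omega|_j$ be the number of ones among its first $j$ letters. Let $\omega$ and $\omega'$ have the same length and the same number of ones, with $|\omega|_j\le|\omega'|_j$ for all $j$. Moving the ones to their places, starting with the first, transforms $\omega$ into $\omega'$ by steps $01\to10$. Exactly $|\omega'|_j-|\omega|_j$ of these steps occur at positions $j,j+1$. Let $\net(\omega,\omega')$ be the corresponding sequence of switches. Extend the wires by four such networks:
\[
\begin{array}{llll}
\text{on the left,} & \net(0^{2n}1^{2n},(0011)^n); & \text{on the right,} & \net((1010)^n,1^{2n}0^{2n});\\
\text{at the top,} & \net(0^m1^m,(01)^m); & \text{at the bottom,} & \net((10)^m,1^m0^m).
\end{array}
\]
Let $\lambda_0$ be a vertical line just after the left network, and $\lambda_2$ one just before the right network.

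Finally, add four vertices. The first $2n$ horizontal wires start at $u$ and end at $t$, and the others start at $s$ and end at $v$. The first $m$ vertical wires start at $u$ and end at $s$, and the others start at $t$ and end at $v$. The resulting digraph $G_0$ is planar, with $s,u,t,v$ at its bottom left, top left, top right and bottom right corners. All the other vertices have two entering and two leaving arcs.

\begin{myclaim}\label{cl:yes}
If the formula is satisfiable, then $G_0$ contains $2n$ $(s,t)$-paths, $m$ $(t,s)$-paths and $2n+m$ $(u,v)$-paths, all arc-disjoint.
\end{myclaim}

\begin{proof}
Choose one occurrence in each clause, with no conflict among those chosen. Start a path on each wire, and mark by $1$ those that start at $s$ or $t$. Use every switch of the four networks for an exchange. The four horizontal wires of each occurrence then carry $0011$ at $\lambda_0$.

If the occurrence is not chosen, exchange its wires at steps 1 and 2. If it is chosen, exchange them at steps 3 and 4. In both cases $0011$ becomes $0101$ and then $1010$.

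Each test receives $01$. In a clause, exchange the vertical wires at the roundabout of the chosen occurrence. In a conflict, do so at the roundabout of an occurrence that is not chosen. Each test then delivers $10$. No roundabout is asked for two exchanges, so Claim~\ref{cl:round} gives arc-disjoint paths. After the last two networks, the marked horizontal paths end at $t$, the marked vertical paths end at $s$, and the others end at $v$.
\end{proof}

\begin{myclaim}\label{cl:no}
If $G_0$ contains $2n$ $(s,t)$-paths and $m$ $(t,s)$-paths, all arc-disjoint, then the formula is satisfiable.
\end{myclaim}

\begin{proof}
Take the paths simple. Call the $(s,t)$-paths \emph{red} and the $(t,s)$-paths \emph{blue}. They use all the arcs incident with $s$ and $t$, and they avoid $u$ and $v$. We do not assume that red paths stay on horizontal wires, or blue paths on vertical ones.

Consider the corridor $j$ of a test. At least $|1^m0^m|_j-|0^m1^m|_j$ blue paths start on its right and end on its left. Outside its devices, all the arcs that cross this corridor point to the right. So each of these paths backs through one of its devices, and no two use the same device in this way. As $j$ is odd, $|(10)^m|_j-|(01)^m|_j=1$, so the number of switches in the corridor is $|1^m0^m|_j-|0^m1^m|_j-1$. Hence \emph{a blue path backs through some roundabout of each test}.

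Red paths cannot reach the top network, and cannot return from the bottom one. Thus each of them crosses each of the lines $\lambda_0,\lambda_1,\lambda_2$ exactly once, on a horizontal wire. Let $p_j(\lambda)$ be the number of red paths that cross $\lambda$ on one of the first $j$ wires. Then
\[
p_j(\lambda)\le p_{j+1}(\lambda)\le p_j(\lambda)+1 .
\]
Outside the devices of horizontal corridor $j$, all the arcs that cross this corridor point downwards. So the increase of $p_j$ between two lines is at most the number of devices of corridor $j$, between these lines, that are climbed by a red path. Counting the switches in the left and right networks gives
\[
p_j(\lambda_0)\le|(0011)^n|_j,\qquad p_j(\lambda_2)\ge|(1010)^n|_j .
\]

Select an occurrence if a blue path backs through the roundabout at its clause. Every clause has a selected occurrence. Let $i$ be selected. By Claim~\ref{cl:round}, no red path climbs that roundabout, so $p_{4i+2}(\lambda_1)\le p_{4i+2}(\lambda_0)\le2i$. It follows that
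\[
p_{4i+1}(\lambda_1)\le2i<p_{4i+1}(\lambda_2),\qquad p_{4i+3}(\lambda_1)\le2i+1<p_{4i+3}(\lambda_2).
\]
Between $\lambda_1$ and $\lambda_2$, corridors $4i+1$ and $4i+3$ contain only the devices of step 4. So red paths climb both of these devices. By Claim~\ref{cl:round}, no blue path backs through a roundabout of $i$ in a conflict. Since a blue path backs through one of the two roundabouts of each conflict, no conflict has both its occurrences selected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:directed}]
Put $k=2n+m$. Obtain $G$ from $G_0$ by adding $2n$ arcs $tu$, $m$ arcs $su$, $m$ arcs $vt$ and $2n$ arcs $vs$. They join consecutive corners, so $G$ is planar with the four corners on its infinite face. Each corner now has $k$ entering and $k$ leaving arcs, so $G$ is Eulerian.

If the formula is satisfiable, take the paths of Claim~\ref{cl:yes}. Extend the $(s,t)$-paths by the arcs $tu$, and put an arc $vt$ before each $(t,s)$-path. Together with the arcs $su$ and $vs$, this gives the $3k$ required paths.

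Conversely, take $3k$ paths as required, all simple. The $k$ arcs entering $u$ are the last arcs of the $(s,u)$-paths, and the $k$ arcs leaving $v$ are the first arcs of the $(v,s)$-paths. These are all the new arcs. Removing them leaves $2n$ $(s,t)$-paths and $m$ $(t,s)$-paths in $G_0$, and Claim~\ref{cl:no} applies. The construction is polynomial, and the problem is in NP.
\end{proof}

\section{Demands that do not cross}

We return to undirected graphs. If $G+H$ is planar, a bound on the number of faces does help, even without parity.

\begin{theorem}\label{th:planar}
For every fixed $h$, the integer multiflow problem, with $c$ and $r$ written in binary, is solvable in polynomial time when $G+H$ is drawn in the plane with all demand edges in at most $h$ faces of $G$.
\end{theorem}

We use two known theorems. Seymour~\cite{Seymour} proved that an Eulerian instance with $G+H$ planar has an integral multiflow whenever it satisfies the cut condition. Schrijver~\cite{Homotopic} proved that, for fixed $h$, the vertex-disjoint paths problem is polynomial in plane graphs with all terminals on $h$ faces. The second theorem handles small requests by a standard argument. The new step is that most of a fractional solution can be kept.

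\begin{lemma}\label{lem:proximity}
Let $G+H$ be planar, let $M=|E(G)|$, and let $x$ be a multiflow with path weights $x_P$. Route $y_P=\max(0,\lfloor x_P\rfloor-M)$ units on each path $P$, and let $c'$ and $r'$ be the remaining capacities and requests. If $(c,r)$ has an integral multiflow, then so does $(c',r')$.
\end{lemma}

\begin{proof}
Take an integral multiflow for $(c,r)$, and let $J$ be the set of edges whose unused capacity is odd. A path together with its demand edge is a cycle. Hence both $(c-\mathbf 1_J,r)$ and $(c'-\mathbf 1_J,r')$ are Eulerian. The first has a multiflow, so it satisfies the cut condition. Also $c'-\mathbf 1_J\ge0$, because an edge used by $y$ has $c'\ge M\geq 1$.

Fix a vertex set $U$. The \emph{excess} $\varepsilon_P\ge0$ of a path $P$ is its number of edges in $\delta(U)$, minus one if $U$ separates its ends. Routing one unit on $P$ lowers the slack of $U$ by $\varepsilon_P$.

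If $\varepsilon_P=0$ whenever $y_P>0$, then $U$ has the same slack for $(c',r')$ as for $(c,r)$, and this slack is at least $|J\cap\delta(U)|$. Otherwise, some $P$ has $\varepsilon_P\ge1$ and $x_P-y_P\ge M$. Since $x-y$ is a multiflow for $(c',r')$, the slack of $U$ for $(c',r')$ is at least $M\ge|J\cap\delta(U)|$. So $(c'-\mathbf 1_J,r')$ satisfies the cut condition, and Seymour's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:planar}]
By linear programming, find a multiflow $x$ with polynomially many paths, or conclude that none exists. By Lemma~\ref{lem:proximity}, it is enough to solve $(c',r')$. Its total request is at most $M+1$ times the number of paths of $x$. Lower every larger capacity to this total, and replace capacities and requests by parallel edges. Subdivide each demand edge twice and turn its two end pieces into supply edges. The terminals are now distinct leaves, lying on at most $h$ faces, and $G+H$ is still planar.

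If there is a solution, there is one with simple paths in which any two paths cross at most once~\cite[Lemma~1]{Naves}. Closed by their demand edges, two paths become two cycles of the plane, which cross an even number of times. So no two paths cross.

Replace each nonterminal vertex of degree $d\geq 3$ by $d$ concentric cycles joined by $d$ spokes, and attach its edges in order to the outer ends of the spokes. Every noncrossing matching of these edges can be realized by vertex-disjoint paths in this grid. Conversely, vertex-disjoint paths in the new graph give edge-disjoint paths in the old one. We obtain an equivalent instance of the vertex-disjoint paths problem, with terminals on at most $h$ faces, and Schrijver's algorithm solves it.
\end{proof}

\bigskip

Our undirected reduction needs demands that join two different faces. We do not know the complexity of the planar Eulerian problem on a fixed number $h\ge4$ of faces when each demand has both ends on one face. We also do not know whether, for Eulerian instances with terminals on two faces, a fractional solution guarantees an integral routing of all but a constant number of the requested paths.

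\end{document}
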